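\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Pathwise It\^o Calculus on H\"older Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the paths along which the compensated Riemann sums of the F\"ollmer--It\^o calculus converge for all functions in a H\"older space. We show that a path with $p$-th variation, $p\notin\mathbb N$, cannot have a fractional It\^o term defined on all of $C^p$: if the sums converge on this space, the change of variable formula has no remainder.

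For fractional Brownian motion with any Hurst exponent $H$, in any dimension $d$, sampled along dyadic or more general balanced partitions, we find all H\"older spaces of non-integer order on which the formula holds outside a single null set. The regularity required is strictly less than $1/H$ when $dH<1$, and the threshold is $1/H$ otherwise. We also settle the endpoint space $C^{p-1,1}$ when $p=1/H$ is an integer. For even $p$, convergence on this space forces any non-degenerate path to have a local time. In particular, F\"ollmer's formula does not extend from $C^2$ to $C^{1,1}$ along Brownian paths in dimension $d\ge2$.
\end{abstract}

\tableofcontents

\newpage

F\"ollmer \cite{follmer} showed that It\^o's formula holds for every $C^2$ function along any path with quadratic variation. Cont and Perkowski \cite{CP} obtained the analogous statement for paths with $p$-th variation, $p$ an even integer, using compensated Riemann sums. Cont and Jin \cite{CJ} then asked whether a `fractional' It\^o term appears when $p$ is not an integer. They proved that there is none if the H\"older quotient of order $p$ of the function vanishes at small scales, away from a set which the $p$-th variation does not charge. They also constructed a path and a function with a non-zero remainder. This leaves two questions. Is there a calculus on the H\"older space $C^p$ with a non-zero It\^o term? And what holds for general H\"older functions of fractional Brownian motion, the main example of the theory?

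In a pathwise calculus the path is fixed first and the function is arbitrary. If the null set may depend on the function, much less regularity is needed: see \cite{FP} for Brownian motion and \cite{MP} for fractional Brownian motion. Results valid for all functions in a class larger than $C^p$ have mainly been obtained in dimension one, by duality with discrete local times \cite{bertoin,PP,DOS,CP}. In higher dimension, Ananova and Cont \cite{AC} extend F\"ollmer's formula to a Sobolev space which depends on the path. We look here for necessary and sufficient conditions on the H\"older scale, for arbitrary roughness and dimension.

The answer to the first question is negative, for every path and every sequence of partitions. If the sums converge for all $f\in C^p$, then the remainder is zero (Theorem \ref{thm.noito}).

The answer to the second depends on the dimension. Consider a fractional Brownian motion in $\R^d$ with Hurst exponent $H=1/p$, sampled for instance along dyadic partitions. Let $0<\beta<1$, and let $m^*$ be the smallest even integer greater than $m$. We prove (Theorem \ref{thm.fbm}) that, for almost every path, the sums of order $m$ converge for all $f\in C^{m,\beta}$ if and only if
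\[
 p\le m^*\qquad\text{and}\qquad \beta>(p-m)\min(1,dH).
\]
So when $dH<1$ the formula of \cite{CJ} holds on all of $C^p$, with no condition on singular sets, and also on strictly larger spaces. When $dH>1$ the sums diverge for an open dense set of functions in $C^p$.

For integer $p$ the critical space is $C^{p-1,1}$, and the mechanism is different. If $p$ is even and the $p$-th variation is non-degenerate, convergence on this space implies that the occupation measure is absolutely continuous (Theorem \ref{thm.localtime}). Thus F\"ollmer's theorem cannot be improved on the H\"older scale for multi-dimensional Brownian motion. Along fractional Brownian motion, the sums converge on $C^{p-1,1}$ exactly when $d<p$, or $d=p$ is odd (Theorem \ref{thm.endpoint}).

\paragraph{Outline}
Section \ref{sec.prelim} introduces the sums and proves a Schur-type lemma for H\"older spaces. Section \ref{sec.noito} rules out a fractional It\^o term and characterizes one-dimensional integrators by their discrete local times. Section \ref{sec.fbm} establishes the threshold for fractional Brownian motion. Section \ref{sec.integer} deals with the spaces $C^{m,1}$.

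\section{Preliminaries}\label{sec.prelim}

\subsection{Compensated Riemann sums}

Throughout, $m\ge1$ is an integer and $k=m+1$. For $0<\beta\le1$, $C^{m,\beta}$ is the space of functions $f\in C^m(\R^d)$ with finite norm
\[
 \|f\|_{m,\beta}=\|f\|_{C^m}+[\nabla^mf]_\beta,\qquad
 \|f\|_{C^m}=\sum_{j\le m}\|\nabla^jf\|_\infty,\qquad
 [g]_\beta=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\beta}.
\]
Tensors carry the Euclidean norm and inner product. We write $C^p=C^{m,\beta}$ if $p=m+\beta\notin\mathbb N$, and $\|\cdot\|_{m,\beta}^*$ for the dual norm. Since paths are bounded, all results extend to locally H\"older functions by a cutoff.

Fix a smooth probability density $\psi$ supported in the unit ball. Put $\psi_\eta=\eta^{-d}\psi(\cdot/\eta)$ and $f_\eta=f*\psi_\eta$. Mollification does not increase $\|f\|_{m,\beta}$, and for $\eta\le1$, $0<\beta'<\beta$,
\begin{equation}\label{eq.moll}
 \|\nabla^m(f-f_\eta)\|_\infty\le\eta^\beta[\nabla^mf]_\beta,\qquad
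 \|f-f_\eta\|_{m,\beta'}\le C\eta^{\beta-\beta'}\|f\|_{m,\beta}.
\end{equation}

Let $S\in C([0,1],\R^d)$ and let $\pi=(\pi_n)$ be a sequence of partitions $\pi_n=\{0=t_0<\dots<t_{N_n}=1\}$. We always assume that the largest oscillation of $S$ over an interval of $\pi_n$ tends to zero. Put $\delta_i=S(t_{i+1})-S(t_i)$. Following \cite{CP,CJ}, we write $S\in V_p(\pi)$ if, for each $a\in\R^d$, the sums $\sum_{t_{i+1}\le t}|a\cdot\delta_i|^p$ converge to a continuous function of $t$. In that case
\begin{equation}\label{eq.Vp}
 \sup_n\sum_i|\delta_i|^p<\infty,\qquad \sum_i|\delta_i|^q\to0\quad\text{for }q>p.
\end{equation}
The compensated Riemann sum of order $m$ and its remainder are
\[
 I_n(f,t)=\sum_{t_{i+1}\le t}\sum_{j=1}^m\frac1{j!}\nabla^jf(S(t_i))\cdot\delta_i^{\otimes j},\qquad
 R_n(f,t)=\sum_{t_{i+1}\le t}r_f(S(t_i),\delta_i),
\]
where $r_f(x,v)=f(x+v)-\sum_{j=0}^m\frac1{j!}\nabla^jf(x)\cdot v^{\otimes j}$. Including the last incomplete interval, as in \cite{CP,CJ}, does not affect any limit. We abbreviate $R_n(f)=R_n(f,1)$. Taylor's formula gives
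\begin{equation}\label{eq.taylor1}
 |r_f(x,v)|\le[\nabla^mf]_\beta|v|^{m+\beta},\qquad |r_f(x,v)|\le2\|\nabla^mf\|_\infty|v|^m,
\end{equation}
and, for smooth $f$,
\begin{equation}\label{eq.taylor2}
 r_f(x,v)=\frac1{m!}\int_0^1(1-\theta)^m\,\nabla^kf(x+\theta v)\cdot v^{\otimes k}\,d\theta .
\end{equation}

\begin{definition}
The path $S$ is a $C^{m,\beta}$-integrator along $\pi$ if $I_n(f,t)$ converges for all $f\in C^{m,\beta}$ and all $t\in[0,1]$. The limit is denoted by $\int_0^t\nabla f(S)\,dS$.
\end{definition}

The sum $I_n+R_n$ telescopes. Hence $I_n(f,t)$ converges if and only if the \emph{It\^o term} $R(f,t)=\lim_nR_n(f,t)$ exists, and then
\begin{equation}\label{eq.ito}
 f(S(t))-f(S(0))=\int_0^t\nabla f(S)\,dS+R(f,t).
\end{equation}

\subsection{A Schur property of H\"older spaces}

The next lemma is a form of the Schur property of preduals of H\"older spaces; see Ciesielski \cite{ciesielski} and Kalton \cite{kalton}. We include the gliding hump proof.

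\begin{lemma}\label{lem.schur}
Let $0<\beta<1$. Let $\Lambda_n$ be linear forms on $C^{m,\beta}$ which depend only on the restriction of the function to a fixed ball. Suppose that, for each $n$,
\begin{equation}\label{eq.P}
 \Lambda_n(g_j)\to0\quad\text{whenever}\quad\sup_j\|g_j\|_{m,\beta}<\infty\ \text{ and }\ \|g_j\|_{C^m}\to0.
\end{equation}
If $\Lambda_n(f)$ converges for every $f\in C^{m,\beta}$, then $\Lambda_n$ converges in the norm $\|\cdot\|^*_{m,\beta}$.
\end{lemma}

\begin{proof}
Each $\Lambda_n$ is bounded, by \eqref{eq.P}. Suppose the sequence is not Cauchy. Replacing it by a sequence of differences, we may assume that $\Lambda_n(f)\to0$ for all $f$, while $\Lambda_n(f_n)\ge3$ for some functions $f_n$ with $\|f_n\|_{m,\beta}\le A$ and a common compact support. Along a subsequence, $f_n$ converges in $C^m$ to some $f$ with $\|f\|_{m,\beta}\le A$, and $\Lambda_n(f_n-f)\ge2$. By \eqref{eq.P}, mollifying $f_n-f$ at a small enough scale gives $g_n\in C_c^\infty$ with
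\[
 \|g_n\|_{m,\beta}\le2A,\qquad\|g_n\|_{C^m}\to0,\qquad\Lambda_n(g_n)\ge1 .
\]
Let $w_n(r)=r^{-\beta}\sup_{|x-y|=r}|\nabla^mg_n(x)-\nabla^mg_n(y)|\le2A$. For fixed $a>0$, $\sup_{r\ge a}w_n(r)\to0$ as $n\to\infty$. For fixed $n$, $w_n(r)\to0$ as $r\to0$, because $\beta<1$. We can therefore choose inductively $n_1<n_2<\cdots$ and $1=a_0>a_1>\cdots>0$ such that $\|g_{n_j}\|_{C^m}\le2^{-j}$,
\[
 w_{n_j}\le2^{-j}\ \text{ outside }(a_j,a_{j-1}),\qquad
 |\Lambda_{n_i}(g_{n_j})|+|\Lambda_{n_j}(g_{n_i})|\le2^{-i-j}\quad(i<j).
\]
Then $\sum_jw_{n_j}\le2A+1$. So the partial sums of $g=\sum_jg_{n_j}$ are bounded in $C^{m,\beta}$ and converge in $C^m$. By \eqref{eq.P}, $\Lambda_{n_j}(g)=\sum_i\Lambda_{n_j}(g_{n_i})\ge1/2$ for all $j$, a contradiction.
\end{proof}

The lemma applies to $\Lambda_n=R_n(\cdot,t)$, which is continuous for the $C^m$ norm.

\section{Absence of a fractional It\^o term}\label{sec.noito}

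\subsection{The change of variable formula on a H\"older space}

\begin{theorem}\label{thm.noito}
Let $S\in V_p(\pi)$ with $p<m+1$, let $0<\beta<1$ and $t\in[0,1]$. If $I_n(f,t)$ converges for every $f\in C^{m,\beta}$, then $\|R_n(\cdot,t)\|^*_{m,\beta}\to0$. In particular
\[
 f(S(t))-f(S(0))=\int_0^t\nabla f(S)\,dS\qquad\text{for all }f\in C^{m,\beta}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem.schur}, $R_n(\cdot,t)\to R(\cdot,t)$ in norm. By \eqref{eq.Vp} and \eqref{eq.taylor2}, $R(f_\eta,t)=0$ for every $f\in C^{m,\beta}$ and $\eta>0$. Hence
\[
 |R_n(f,t)|=\lim_{\eta\to0}|R_n(f_\eta,t)-R(f_\eta,t)|\le\|R_n(\cdot,t)-R(\cdot,t)\|^*_{m,\beta}\,\|f\|_{m,\beta}.\qedhere
\]
\end{proof}

When $p=m+\beta$, the forms $R_n(\cdot,t)$ are uniformly bounded on $C^p$, so they converge on a closed subspace. We obtain a dichotomy.

\begin{corollary}\label{cor.dichotomy}
Let $p>1$ be a non-integer, $S\in V_p(\pi)$ and $t\in[0,1]$. Either the change of variable formula holds at time $t$ without remainder for all $f\in C^p$, or $I_n(f,t)$ diverges for all $f$ in an open dense subset of $C^p$.
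\end{corollary}

\begin{remark}
Adjusting the definition of the integral does not produce an It\^o term. The proof applies to any linear approximations of the integral which satisfy the hypotheses of Lemma \ref{lem.schur} and leave no remainder for smooth functions. Property \eqref{eq.P} holds as soon as each approximation is continuous for a H\"older norm of order less than $m+\beta$, so corrections by fractional derivatives of such orders are allowed. The proof is also unchanged if $r^\beta$ is replaced by a concave modulus $\omega$ with $\omega(r)/r\to\infty$ at $0$. This covers paths with $\phi$-variation, $\phi(r)=r^m\omega(r)$.
\end{remark}

A single function may have a non-zero remainder, as the example in \cite{CJ} shows. Such a remainder disappears under almost every translation.

\begin{proposition}
Let $p>1$ be a non-integer, $S\in V_p(\pi)$, $f\in C^p$ and $t\in[0,1]$. Then $R(f(a+\cdot),t)=0$ for Lebesgue-almost every $a\in\R^d$ for which this limit exists.
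\end{proposition}

\begin{proof}
The functions $F_n(a)=R_n(f(a+\cdot),t)$ are uniformly bounded. For $\varphi\in C_c^\infty$, $\int\varphi F_n$ is the remainder of the smooth function $\int\varphi(a)f(a+\cdot)\,da$, and so tends to zero. Thus $F_n\to0$ weakly-$*$ in $L^\infty$, and dominated convergence gives the claim.
\end{proof}

\subsection{A characterization by discrete local times}

Let $d=1$. As in \cite{CP}, but keeping signs, define the discrete local time of order $k$ by
\[
 L_n(t,x)=\frac1{m!}\sum_{t_{i+1}\le t}\operatorname{sgn}(\delta_i)\,(S(t_{i+1})-x)^m\,\1_{\{x\text{ lies between }S(t_i)\text{ and }S(t_{i+1})\}} .
\]
Then $R_n(f,t)=\int f^{(k)}(x)L_n(t,x)\,dx$ for smooth $f$. Davis, Ob{\l}\'oj and Siorpaes \cite{DOS} relate It\^o formulas on Sobolev spaces to weak convergence of $L_n$. On H\"older spaces the convergence has to be strong.

\begin{theorem}\label{thm.local}
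Let $d=1$ and $0<\beta<1$. A continuous path is a $C^{m,\beta}$-integrator along $\pi$ if and only if, for every $t$, $L_n(t,\cdot)$ converges in the norm of $W^{1-\beta,1}(\R)$. If $L(t,\cdot)$ denotes the limit, then $R(f,t)=\lim_{\eta\to0}\int f_\eta^{(k)}(x)L(t,x)\,dx$.
\end{theorem}

\begin{proof}
The dual of $W^{1-\beta,1}=B^{1-\beta}_{1,1}$ is $B^{\beta-1}_{\infty,\infty}$. On a bounded interval, the latter consists of the $k$-th derivatives of $C^{m,\beta}$ functions, with equivalent quotient norm \cite{triebel}. The functions $L_n(t,\cdot)$ have bounded variation and a common compact support. By mollification it follows that
\[
 \|R_n(\cdot,t)-R_{n'}(\cdot,t)\|^*_{m,\beta}\asymp\|L_n(t,\cdot)-L_{n'}(t,\cdot)\|_{W^{1-\beta,1}} .
\]
Lemma \ref{lem.schur} gives the equivalence. Convergence in norm allows us to exchange the limits in $n$ and $\eta$ in $R_n(f_\eta,t)$, which gives the formula.
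\end{proof}

\section{Sharp regularity for fractional Brownian motion}\label{sec.fbm}

\subsection{The threshold}

From now on $B$ is a fractional Brownian motion in $\R^d$ with Hurst exponent $H\in(0,1)$, and $p=1/H$. Its coordinates are independent, with $B(0)=0$ and $\E|B^j(t)-B^j(s)|^2=|t-s|^{2H}$. We use partitions which are balanced in the sense of \cite{CD}.

\begin{assumption}\label{ass}
The partitions are deterministic, and there is a constant $c_0$ such that every interval of $\pi_n$ has length between $1/(c_0N_n)$ and $c_0/N_n$. Moreover $\sum_nN_n^{-\eps}<\infty$ for every $\eps>0$.
\end{assumption}

Dyadic partitions satisfy this assumption. Recall that $m^*=m+1$ for odd $m$, and $m^*=m+2$ for even $m$.

\begin{theorem}\label{thm.fbm}
Under Assumption \ref{ass}, the following holds almost surely, for all $m\ge1$ and $0<\beta<1$ at once. The path $B$ is a $C^{m,\beta}$-integrator along $\pi$ if and only if
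\begin{equation}\label{eq.threshold}
 p\le m^*\qquad\text{and}\qquad\beta>(p-m)\min(1,dH).
\end{equation}
If \eqref{eq.threshold} fails, $I_n(f,1)$ diverges for some $f\in C^{m,\beta}$. If \eqref{eq.threshold} holds, then for some $\kappa>0$
\[
 \sup_{t\le1}\|R_n(\cdot,t)-R(\cdot,t)\|^*_{m,\beta}=O(N_n^{-\kappa}).
\]
The It\^o term in \eqref{eq.ito} is then zero if $p<m^*$. If $p=m^*$, it is
\begin{equation}\label{eq.itoterm}
 R(f,t)=\frac{c_m}{2^{p/2}(p/2)!}\,\lim_{\eta\to0}\int_0^t\Delta^{p/2}f_\eta(B(s))\,ds,
\end{equation}
where $\Delta$ is the Laplacian, $c_m=1$ for odd $m$, and $c_m=1-p/2$ for even $m$.
\end{theorem}

Taking $m+\beta=p$ and using Corollary \ref{cor.dichotomy}, we obtain the answer in the setting of \cite{CJ}.

\begin{corollary}
Let $p\notin\mathbb N$ and let Assumption \ref{ass} hold. If $dH<1$, then almost surely
\[
 f(B(t))=f(0)+\int_0^t\nabla f(B)\,dB\qquad\text{for all }f\in C^p,\ t\in[0,1].
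\]
If $dH>1$, then almost surely $I_n(f,1)$ diverges on an open dense subset of $C^p$.
\end{corollary}

\begin{example}
\begin{enumerate}
\item Let $H>1/2$ and $m=1$, so that $I_n$ is the left Riemann sum of $\nabla f$. Young's condition is $\beta>(1-H)/H$. It is optimal for $d\ge2$. For $d=1$ the exact condition is $\beta>1-H$.
\item Let $H=2/5$. The formula holds on $C^\gamma$ exactly when $\gamma>2.2$ for $d=1$, $\gamma>2.4$ for $d=2$, and $\gamma>2.5$ for $d\ge3$.
\item Let $H=1/4$ and $d=1$. The third-order sums of \cite{CP} converge on $C^{3,\beta}$ exactly when $\beta>1/4$. The second-order sums converge on $C^{2,\beta}$ exactly when $\beta>1/2$.
\item Let $d=1$, $p\le m^*$ and $0<s<1$. By Theorem \ref{thm.local}, the discrete local times converge in $W^{s,1}$ exactly when $s<mH$.
\end{enumerate}
\end{example}

For $H=1/2$ and $d=1$, the positive part of the theorem is close to results of \cite{bertoin,PP}. Our proof of convergence tests the remainder against exponentials, as is done for stochastic currents in \cite{FGGT}. This handles frequencies up to $N_n^{1/d}$, the inverse of the spacing between sample points when $dH<1$. The proof of divergence shows that no cancellation is available at finer scales.

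\subsection{Gaussian estimates}

Write $N=N_n$, $X_i=N^H\delta_i$ and $\langle x\rangle=1+|x|$. Constants may depend on $H$, $d$, $m$, $c_0$ and the H\"older exponents. In almost sure bounds they may also depend on the path, but not on $n$, $t$ or $f$.

Since the partitions are balanced,
\begin{equation}\label{eq.cov}
 |\E[X_i\otimes X_j]|\le C\langle i-j\rangle^{2H-2}.
\end{equation}
So the covariance matrix of $X=(X_i)_{i<N}$ has operator norm at most $CN^H$. The Gaussian Poincar\'e inequality gives, for locally Lipschitz $F$,
\begin{equation}\label{eq.poincare}
 \operatorname{Var}F(X)\le CN^H\,\E|\nabla F(X)|^2 .
\end{equation}
In particular $\sum_i|\delta_i|^p=N^{-1}\sum_i|X_i|^p$ has constant mean and variance $O(N^{H-1})$. The Borel--Cantelli lemma and the H\"older continuity of $B$ yield, almost surely,
\begin{equation}\label{eq.basic}
 \sup_n\sum_i|\delta_i|^p<\infty,\qquad\max_i|\delta_i|=O(N^{-H+\eps})\quad\text{for all }\eps>0 .
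\end{equation}
Hence $\sum_i|\delta_i|^q$ is bounded by a negative power of $N$ whenever $q>p$.

We also use the Rademacher--Menshov inequality. If $Z_0,\dots,Z_{N-1}$ take values in a Hilbert space and $\E\|\sum_{i\in J}Z_i\|^2\le A|J|/N$ for all integer intervals $J$, then
\begin{equation}\label{eq.RM}
 \E\max_{j\le N}\Big\|\sum_{i<j}Z_i\Big\|^2\le A(1+\log_2N)^2 .
\end{equation}
This follows by writing $[0,j)$ as a union of dyadic integer intervals of distinct lengths.

For $\xi\in\R^d\setminus\{0\}$ put $u=|\xi|N^{-H}$. Part (b) below is a quantitative form of the cancellation in symmetric sums of odd powers, which is the basis of \cite{GNRV}.

\begin{lemma}\label{lem.gauss}
Let $P$ be a real homogeneous polynomial on $\R^d$ of degree at most $k+1$, with coefficients bounded by $1$. For $\theta\in[0,1]$ and $J\subset\{0,\dots,N-1\}$, put
\[
 \Sigma=\sum_{i\in J}e^{\ii\xi\cdot(B(t_i)+\theta\delta_i)}P(X_i).
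\]
\begin{enumerate}
\item[(a)] We have $\E|\Sigma|^2\le C|J|(1+u^{-p})$.
\item[(b)] If $H<1/2$, $P$ has odd degree and $\theta=1/2$, then $\E|\Sigma|^2\le C|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i,j$ and put $l=|i-j|$. Let
\[
 G=\xi\cdot\big(B(t_i)+\theta\delta_i-B(t_j)-\theta\delta_j\big),\qquad\sigma^2=\E G^2,\qquad a=\E[GX_i],\qquad b=\E[GX_j].
\]
By the triangle inequality $\sigma\ge u(cl^H-C)$. So $\sigma^2\ge cu^2l^{2H}$ for $l\ge l_0$, where $l_0$ is a constant. The Gaussian shift formula gives
\begin{equation}\label{eq.shift}
 \E\big[e^{\ii G}P(X_i)P(X_j)\big]=e^{-\sigma^2/2}\,\E\big[P(X_i+\ii a)P(X_j+\ii b)\big].
\end{equation}
Since $|a|+|b|\le C\sigma$, this has modulus at most $Ce^{-\sigma^2/4}$. Summing over $i,j$ and using $\sum_{l\ge1}e^{-cu^2l^{2H}}\le Cu^{-p}$ proves (a).

For (b) we may assume $u\le1$, by (a). Write $\bar B_i=B(t_i)+\delta_i/2$. For any time $s$,
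\begin{equation}\label{eq.mid}
 \E\big[\delta_i^1(\bar B_i^1-B^1(s))\big]=\tfrac12\big(|t_{i+1}-s|^{2H}-|t_i-s|^{2H}\big).
\end{equation}
Averaging over $s\in\{t_j,t_{j+1}\}$, and then exchanging $i$ and $j$, gives $|a|+|b|\le Cu\langle l\rangle^{2H-1}\le C$.

Expand the last expectation in \eqref{eq.shift} in powers of $(a,b)$. The term of degree zero is $O(\langle l\rangle^{2H-2})$ by \eqref{eq.cov}, since every Wick pairing joins a coordinate of $X_i$ to one of $X_j$. The terms of degree one are odd Gaussian moments, and vanish. The remaining terms are $O(u^2\langle l\rangle^{4H-2})$. Finally $u^2e^{-\sigma^2/2}\le C\langle l\rangle^{-2H}$. Thus \eqref{eq.shift} is $O(\langle l\rangle^{2H-2})$, which is summable in $l$.
\end{proof}

Let $e_\xi(x)=e^{\ii\xi\cdot x}$ and $R_J(f)=\sum_{i\in J}r_f(B(t_i),\delta_i)$. Define also
\[
 W_J(\xi)=\frac1{m!}\int_0^1(1-\theta)^m\sum_{i\in J}e^{\ii\xi\cdot(B(t_i)+\theta\delta_i)}X_i^{\otimes k}\,d\theta .
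\]

\begin{lemma}\label{lem.fourier}
If $k$ is odd and $H<1/2$, then
\begin{equation}\label{eq.W}
 \E|W_J(\xi)|^2\le C|J|(1+u^{2-p}).
\end{equation}
For any $m$ and $H$ with $p\le m^*$,
\begin{equation}\label{eq.Rxi}
 \E|R_J(e_\xi)|^2\le C|J|(u^p+u^{2m}).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem.gauss}(a) always gives $\E|W_J|^2\le C|J|(1+u^{-p})$. This proves \eqref{eq.W} for $u\ge1$. For $u\le1$, write
\[
 e^{\ii\theta\xi\cdot\delta_i}=e^{\ii\xi\cdot\delta_i/2}+\ii u\,\frac{\xi\cdot X_i}{|\xi|}\int_{1/2}^\theta e^{\ii s\xi\cdot\delta_i}\,ds,
\]
and apply part (b) to the first term and part (a) to the second.

For $u\ge1$, \eqref{eq.Rxi} follows by applying part (a) to each term in the definition of $r_{e_\xi}$. Let $u\le1$. By \eqref{eq.taylor2}, $|R_J(e_\xi)|\le u^k|W_J(\xi)|$. If $p\le k$, we get the bound $C|J|u^{2k-p}\le C|J|u^p$. Otherwise $k\ge3$ is odd and $k<p\le k+1$. Then \eqref{eq.W} gives the bound $C|J|u^{2k+2-p}\le C|J|u^p$.
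\end{proof}

\subsection{Convergence above the threshold}

We first treat smooth functions. For them, define $R(f,t)$ by \eqref{eq.itoterm} if $p=m^*$, and put $R(f,t)=0$ if $p<m^*$.

\begin{lemma}\label{lem.smooth}
Let $p\le m^*$ and $M=k+d+2$. There is $\kappa>0$ such that, almost surely, for all smooth $f$,
\[
 \sup_t|R_n(f,t)-R(f,t)|\le CN^{-\kappa}\|f\|_{C^M}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{C^M}\le1$. If $p\le k$, we use $r_f(x,v)=\frac1{k!}\nabla^kf(x)\cdot v^{\otimes k}+O(|v|^{k+1})$. Otherwise $k\ge3$ is odd, $k<p\le k+1$, and we use
\[
 r_f(x,v)=\frac1{k!}\nabla^kf(x+v/2)\cdot v^{\otimes k}+\frac{1-(k+1)/2}{(k+1)!}\,\nabla^{k+1}f(x)\cdot v^{\otimes(k+1)}+O(|v|^{k+2}).
\]
By \eqref{eq.basic}, terms of order greater than $p$ in $v$ contribute a negative power of $N$. Two kinds of term remain.

\emph{The midpoint term.} Cut off $f$ outside a ball containing the path, so that $\|f\|_{W^{M,2}}\le C$. By Fourier inversion and the Cauchy--Schwarz inequality, the square of the midpoint sum is at most a constant times
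\[
 \max_{j\le N}\int\Big|\sum_{i<j}e^{\ii\xi\cdot\bar B_i}(\xi\cdot\delta_i)^k\Big|^2\langle\xi\rangle^{-2M}d\xi .
\]
By Lemma \ref{lem.gauss}(b) and \eqref{eq.RM}, this has expectation $O(N^{1-2kH}\log^2N)$. Since $2kH>1$, Borel--Cantelli gives the required bound.

\emph{The term of order exactly $p$}, when $p$ is an integer. Let $V(t)=\sum_{t_{i+1}\le t}\delta_i^{\otimes p}$, and let $\Gamma=\E Z^{\otimes p}$ for a standard Gaussian vector $Z$. Then $\E V(t)=t\Gamma+O(1/N)$, and the entries of $V(t)$ have variance $O(N^{H-1})$ by \eqref{eq.poincare}. Put $\eps=(1-H)/6$ and $D=\lceil N^\eps\rceil$. Chebyshev's inequality and Borel--Cantelli give
\begin{equation}\label{eq.tensor}
 \max_{0\le j\le D}|V(j/D)-(j/D)\Gamma|=O(N^{-2\eps})\quad\text{almost surely.}
\end{equation}
Freeze $\nabla^pf(B)$ on each interval $[j/D,(j+1)/D]$. By \eqref{eq.basic}, freezing costs $O(D^{-H/2})$, and the last incomplete interval contributes $O(N^{-\eps/2})$. Hence, uniformly in $t$,
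\[
 \sum_{t_{i+1}\le t}\nabla^pf(B(t_i))\cdot\delta_i^{\otimes p}=\int_0^t\nabla^pf(B(s))\cdot\Gamma\,ds+O\big(DN^{-2\eps}+D^{-H/2}+N^{-\eps/2}\big).
\]
For odd $p$ we have $\Gamma=0$. For even $p$ we have $\nabla^pf\cdot\Gamma=(p-1)!!\,\Delta^{p/2}f$, which gives the constant in \eqref{eq.itoterm}.
\end{proof}

\begin{proposition}\label{prop.bound}
Let $dH<1$, $m<p\le m^*$ and $\beta_0:=(p-m)dH<\beta<1$. Almost surely, for every $\eps>0$,
\[
 \sup_t\|R_n(\cdot,t)\|^*_{m,\beta}=O(N^\eps).
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{m,\beta}\le1$ and $\eta=N^{-1/d}$. Put $\gamma=m+\beta_0$ and fix $s\in(\gamma,m+\beta)$. After a cutoff we may assume that $f$ is supported in a ball depending only on the path. Then $\|f\|_{W^{s,2}}\le C$.

By \eqref{eq.moll}, \eqref{eq.taylor1}, H\"older's inequality and \eqref{eq.basic},
\[
 |R_n(f-f_\eta,t)|\le C\eta^\beta\sum_i|\delta_i|^m\le CN^{-\beta/d}N^{1-mH}=CN^{(\beta_0-\beta)/d}\le C.
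\]
By Fourier inversion and the Cauchy--Schwarz inequality, $|R_n(f_\eta,t)|^2\le CQ_n$, where
\[
 Q_n=\max_t\int|\hat\psi(\eta\xi)|^2\,|R_n(e_\xi,t)|^2\,\langle\xi\rangle^{-2s}d\xi
\]
does not depend on $f$. Since $p\le m^*\le2m$, we have $2mH-1\ge0$ and
\[
 (2\gamma-d)-p=(2m-p)(1-dH)\ge0 .
\]
Moreover $Nu^p=|\xi|^p$ and $Nu^{2m}=|\eta\xi|^{d(2mH-1)}|\xi|^{2\gamma-d}$. As $\hat\psi$ decays rapidly, \eqref{eq.Rxi} gives
\[
 |\hat\psi(\eta\xi)|^2\,\E|R_J(e_\xi)|^2\le C\frac{|J|}N\langle\xi\rangle^{2\gamma-d}.
\]
This is integrable against $\langle\xi\rangle^{-2s}$, because $s>\gamma$. By \eqref{eq.RM}, $\E Q_n=O(\log^2N)$. Borel--Cantelli gives $Q_n=O(N^\eps)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fbm}: sufficiency]
It is enough to treat rational $\beta$. If $m+\beta>p$, the result follows from \eqref{eq.taylor1} and \eqref{eq.basic}. Otherwise \eqref{eq.threshold} puts us in the setting of Proposition \ref{prop.bound}. Choose $\beta'\in(\beta_0,\beta)$. Let $\|f\|_{m,\beta}\le1$ and $\eta=N^{-\kappa/(2M)}$, with $\kappa$ and $M$ as in Lemma \ref{lem.smooth}. Note that $\|f_\eta\|_{C^M}\le C\eta^{-M}$.

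Consider first the dyadic partitions. Apply Lemma \ref{lem.smooth} to $f_\eta$, and Proposition \ref{prop.bound} with exponent $\beta'$ to $f-f_\eta$. By \eqref{eq.moll},
\begin{equation}\label{eq.interp}
 \sup_t|R_n(f,t)-R_{n+1}(f,t)|\le C\big(N^{-\kappa/2}+N^\eps\eta^{\beta-\beta'}\big).
\end{equation}
For small $\eps$ this is summable in $n$. So $R(\cdot,t)$ extends to a bounded form on $C^{m,\beta}$, uniformly in $t$, for every $\beta>\beta_0$. In particular it is bounded on $C^{m,\beta'}$. Hence $R(f,t)$ is the limit of its values on the mollifications of $f$, which identifies the It\^o term.

The form $R$ does not depend on the partitions. For a general sequence, write
\[
 (R_n-R)(f,t)=(R_n-R)(f_\eta,t)+R_n(f-f_\eta,t)-R(f-f_\eta,t).
\]
Each term is bounded by the right-hand side of \eqref{eq.interp}.
\end{proof}

\subsection{Divergence at and below the threshold}

Put $\rho_N=N^{-\max(H,1/d)}$ if $dH\ne1$, and $\rho_N=(N\log N)^{-1/d}$ if $dH=1$. For $\tau\in(0,1)$, call an index $i<N$ \emph{$\tau$-good} if
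\[
 |\delta_i|\ge\tau N^{-H}\qquad\text{and}\qquad|B(t_i)-B(t_j)|>2\tau\rho_N\quad\text{for all }j\ne i,\ 0\le j\le N.
\]
The \emph{length} of a set of indices is the total length of the corresponding intervals $[t_i,t_{i+1}]$.

\begin{lemma}\label{lem.good}
Almost surely there is $\tau>0$ such that, for infinitely many $n$, the set of $\tau$-good indices has length at least $3/4$.
\end{lemma}

\begin{proof}
Bounding the Gaussian densities by their maxima, a given index fails to be $\tau$-good with probability at most
\[
 C\tau^d+C\tau^d\rho_N^d\sum_{l=1}^N(l/N)^{-dH}\le C\tau^d .
\]
By Markov's inequality, the stated event has probability at least $1-C\tau^d$ for each $n$. So it occurs infinitely often with probability at least $1-C\tau^d$. Now let $\tau\to0$.
\end{proof}

Fix $\chi\in C_c^\infty$, supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. Given a set $\mathcal G$ of $\tau$-good indices of length at least $1/4$, and $0<\beta\le1$, define
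\begin{equation}\label{eq.bump}
 g(x)=(\tau\rho_N)^\beta\sum_{i\in\mathcal G}\chi\Big(\frac{x-B(t_i)}{\tau\rho_N}\Big)\Big(\frac{\delta_i}{|\delta_i|}\cdot(x-B(t_i))\Big)^m .
\end{equation}
The summands have disjoint supports, and each support contains only one sample point. The function $g$ vanishes at all sample points, so $-R_n(g)=I_n(g,1)=(\tau\rho_N)^\beta\sum_{i\in\mathcal G}|\delta_i|^m$. Since $|\mathcal G|\ge N/(4c_0)$, there is $c_\tau>0$ such that
\begin{equation}\label{eq.bumpbounds}
 \|g\|_{m,\beta}\le C,\qquad\|g\|_{C^m}\le C\rho_N^\beta,\qquad|R_n(g)|\ge c_\tau N^{(p-m)H}\rho_N^\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.fbm}: necessity]
Suppose first that $\beta\le(p-m)\min(1,dH)$. Then $N^{(p-m)H}\rho_N^\beta\ge1$ for large $N$. (If $dH=1$, then $p-m$ is a positive integer, so $\beta<p-m$ and the logarithm is absorbed.) Along the subsequence of Lemma \ref{lem.good}, we obtain functions $g_n$ which are bounded in $C^{m,\beta}$, tend to zero in $C^m$, and satisfy $|R_n(g_n)|\ge c_\tau$.

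If $I_n(f,1)$ converged for all $f$, then $(R_n)$ would be Cauchy in norm by Lemma \ref{lem.schur}. But
\[
 c_\tau\le C\|R_n-R_{n'}\|^*_{m,\beta}+|R_{n'}(g_n)|.
\]
Letting $n\to\infty$ along the subsequence, and then $n'\to\infty$, gives a contradiction.

Suppose now that $p>m^*$, and let $f(x)=x_1^{m^*}$ near the path. If $m$ is odd, then $R_n(f)=\sum_i(\delta_i^1)^k$. If $m$ is even, then
\[
 R_n(f)=(k+1)\sum_i\bar B_i^1(\delta_i^1)^k-\frac m2\sum_i(\delta_i^1)^{k+1}.
\]
The first sum has bounded expectation, by Gaussian integration by parts and \eqref{eq.mid} with $s=0$. In both cases $|\E R_n(f)|\ge cN^{1-m^*H}-C\to\infty$.

By the Carbery--Wright inequality \cite{CW}, a non-zero polynomial $P$ of degree at most $q$ in a Gaussian vector of any dimension satisfies $\PP(|P|\le\eps\|P\|_{L^2})\le C_q\eps^{1/q}$. Hence $|R_n(f)|\to\infty$ in probability, and the sequence is almost surely unbounded.
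\end{proof}

\section{Extension to integer orders}\label{sec.integer}

Lemma \ref{lem.schur} is false for $\beta=1$, so we construct divergent functions directly, by successive smooth perturbations. Along the way we select indices $n$. A perturbation made at stage $l$ is called \emph{negligible} if its $C^m$ norm, and the modulus of its value under each previously selected $R_n$, are at most $2^{-l}$. Any function of small enough $C^m$ norm is negligible. If the perturbations are negligible and the partial sums have uniformly bounded $k$-th derivatives, then the partial sums converge in $C^m$ to a function in $C^{m,1}$.

\subsection{It\^o's formula implies the existence of a local time}

Let $k=m+1$ be even. We return to a general path $S$ and general partitions, and use the tensor-valued $k$-th variation of \cite{CP}.

\begin{assumption}\label{ass.nondeg}
There are a finite measure $\mu$ on $[0,1]$ and a bounded Borel function $a$, with values in symmetric $k$-tensors, such that $\sum_i\varphi(t_i)\delta_i^{\otimes k}\to\int\varphi a\,d\mu$ for all $\varphi\in C([0,1])$. For $\mu$-almost every $t$, we have $a(t)\cdot\xi^{\otimes k}>0$ for all $\xi\ne0$.
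\end{assumption}

\begin{theorem}\label{thm.localtime}
Let Assumption \ref{ass.nondeg} hold. If $I_n(f,1)$ converges for every $f\in C^{m,1}$, then the occupation measure $\sigma=\mu\circ S^{-1}$ is absolutely continuous with respect to Lebesgue measure on $\R^d$.
\end{theorem}

The first step of the proof is in the spirit of Bourgain's theorem on weak sequential completeness of duals of spaces of smooth functions \cite{bourgain}. The second uses the following special case of the theorem of De Philippis and Rindler. The superscript $s$ denotes the singular part with respect to Lebesgue measure.

\begin{lemma}[{\cite[Theorem 1.1]{DPR}}]\label{lem.DPR}
Let $\nu=(\nu_0,\dots,\nu_k)$, where $\nu_j$ is a finite measure on $\R^d$ with values in symmetric $j$-tensors. Suppose that $\sum_j\int\nabla^jg\cdot d\nu_j=0$ for all $g\in C_c^\infty$. Then, for $|\nu|^s$-almost every $x$, there is a unit vector $\xi$ with $\frac{d\nu_k}{d|\nu|}(x)\cdot\xi^{\otimes k}=0$.
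\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.localtime}]
Write the image of $a\mu$ under $S$ as $\bar a\sigma$. Since $\bar a$ is a conditional average of $a$, the function $\lambda(x)=\min_{|\xi|=1}\bar a(x)\cdot\xi^{\otimes k}$ is positive $\sigma$-almost everywhere. As $k$ is even, $\sum_i|\delta_i|^k$ is bounded. By \eqref{eq.taylor2},
\[
 k!\,R_n(g)\to T(g):=\int\nabla^kg\cdot\bar a\,d\sigma\qquad\text{for }g\in C_c^\infty .
\]

\emph{Step 1.} We claim that for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq.closable}
 |T(g)|\le\eps\|g\|_{C^k}+C_\eps\|g\|_{C^m}\qquad\text{for all }g\in C_c^\infty .
\end{equation}
Otherwise there are $\eps>0$ and $g_j\in C_c^\infty$ with $\|g_j\|_{C^k}\le1$, $\|g_j\|_{C^m}\to0$ and $T(g_j)\ge\eps$. By weak compactness in $L^2(\sigma)$ and Mazur's lemma, we may pass to convex combinations and assume that $\nabla^kg_j$ converges $\sigma$-almost everywhere. By Egorov's theorem there is a compact set $E$ on which it converges uniformly, to a function $b$ with $c:=\int_Eb\cdot\bar a\,d\sigma>0$. Extend $b$ from $E$ to a bounded continuous function on $\R^d$.

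Put $O_0=\R^d$ and $F_0=0$. At stage $l\ge1$ we are given an open set $O_{l-1}\supset E$. Choose a smooth cutoff $0\le\chi_l\le1$, equal to $1$ near $E$, and supported in $O_{l-1}$ and within distance $1/l$ of $E$. For $j$ large, $h_l=\chi_lg_j$ is negligible and satisfies
\[
 |\nabla^kh_l|\le2\ \text{ on }\R^d,\qquad|\nabla^kh_l-b|<2^{-l}\ \text{ on }E.
\]
Put $O_l=O_{l-1}\cap\{|\nabla^kh_l-b|<2^{-l}\}$ and $F_l=F_{l-1}+(-1)^lh_l$. Then select $n_l\ge l$ with $|R_{n_l}(F_l)-T(F_l)/k!|\le2^{-l}$.

Fix $x$, and let $l'\le l$ be the last index, if there is one, with $x\in\operatorname{supp}h_{l'}$. Then $x\in O_j$ for all $j<l'$. Since the signs alternate, $|\nabla^kF_l(x)|\le\|b\|_\infty+3$. Hence $F_l$ converges in $C^m$ to some $F\in C^{m,1}$, and $R_{n_l}(F)-T(F_l)/k!\to0$. But $T(h_l)\to c>0$, so $T(F_l)$ does not converge. This contradicts the hypothesis and proves \eqref{eq.closable}.

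\emph{Step 2.} By \eqref{eq.closable} and the Hahn--Banach and Riesz theorems, there are finite measures $\omega_0,\dots,\omega_k$ with $T(g)=\sum_j\int\nabla^jg\cdot d\omega_j$ and $|\omega_k|(\R^d)\le\eps$. Apply Lemma \ref{lem.DPR} with $\nu_k=\bar a\sigma-\omega_k$ and $\nu_j=-\omega_j$ for $j<k$.

Let $w$ be the density of the part of $\omega_k$ which is absolutely continuous with respect to $\sigma$. On the set $\{\bar a\ne w\}$ we have $\sigma^s\ll|\nu|^s$, and $\bar a-w$ is $\sigma$-almost everywhere a positive multiple of $d\nu_k/d|\nu|$. So for $\sigma^s$-almost every $x$ there is a unit vector $\xi$ with $(\bar a(x)-w(x))\cdot\xi^{\otimes k}=0$. This gives $\lambda(x)\le|w(x)|$, and hence $\int\lambda\,d\sigma^s\le\eps$. Since $\eps$ is arbitrary, $\sigma^s=0$.
\end{proof}

The range of Brownian motion in dimension $d\ge2$ is Lebesgue-null, so we obtain the following.

\begin{corollary}[Optimality of F\"ollmer's formula]
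Almost every Brownian path in $\R^d$, $d\ge2$, has the following property. Along any sequence of partitions for which its quadratic variation is $t\,\mathrm{Id}$, there is $f\in C^{1,1}$ such that the Riemann sums $\sum_i\nabla f(B(t_i))\cdot\delta_i$ diverge. The partitions may depend on the path.
\end{corollary}

\subsection{The endpoint for fractional Brownian motion}

\begin{theorem}\label{thm.endpoint}
Let $p=1/H$ be an integer, let $m=p-1$, and let Assumption \ref{ass} hold. If $d<p$, or if $d=p$ is odd, then $B$ is almost surely a $C^{m,1}$-integrator along $\pi$. In all other cases, almost surely $I_n(f,1)$ diverges for some $f\in C^{m,1}$.
\end{theorem}

Let $\sigma$ be the image of Lebesgue measure on $[0,1]$ under $B$. If $dH\ge1$, the compact set $B([0,1])$ is almost surely Lebesgue-null. For $dH>1$ this follows from H\"older continuity, and for $dH=1$ it is a theorem of Talagrand \cite{talagrand}. For odd $p$ we need a finer property. Write $U(x,r)$ for the open ball and $\bar U(x,r)$ for its closure.

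\begin{lemma}\label{lem.flatten}
Let $dH>1$. The following holds almost surely. Let $O$ be open with $\sigma(O)>1/2$, and let $F\in C_c^\infty$ satisfy $|\nabla^kF|\le2$ on $O$. Then there are $h\in C_c^\infty(O)$, of arbitrarily small $C^m$ norm, and an open set $O'\subset O$ such that
\[
 |\nabla^kh|\le C_1,\qquad\sigma(O')>1/2,\qquad|\nabla^k(F-h)|\le1\ \text{ on }O'.
\]
Here $C_1$ depends only on $k$ and $d$.
\end{lemma}

\begin{proof}
We first show that, almost surely,
\begin{equation}\label{eq.atoms}
 \limsup_{r\to0}\frac{\sigma(U(x,r/2))}{\sigma(\bar U(x,r))}=1\qquad\text{for $\sigma$-almost every }x.
\end{equation}
Extend $B$ to $\R$. For $\eps,A,r>0$, consider the event
\[
 E_r=\Big\{\sup_{|s|\le Ar^p}|B(s)|<\frac r2,\quad\int_{|s|>Ar^p}\1_{\{|B(s)|\le r\}}\,ds\le\eps Ar^p\Big\}.
\]
Let $|s|>A$. Given $B|_{[-A,A]}$, the coordinates of $B(s)$ are independent Gaussian variables of variance at least $c(|s|-A)^{2H}$. This follows from the moving average representation of $B$ and time reversal. So the integral in $E_1$ has conditional expectation at most $2\int_0^\infty\min(1,Cv^{-dH})\,dv$, which is finite and independent of $A$. Small ball probabilities are positive, so $\PP(E_1)>0$ when $A$ is large in terms of $\eps$.

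The scaling $B\mapsto2B(2^{-p}\,\cdot)$ preserves the law of $B$. It is mixing, because $B$ is Gaussian and $2^n\E[B^1(s)B^1(2^{-np}t)]\to0$. Hence $E_{2^{-n}}$ occurs for infinitely many $n$, almost surely. The same is true of $B(t+\cdot)-B(t)$ for each $t\in(0,1)$. At these scales, once they are small, the ratio in \eqref{eq.atoms} at $x=B(t)$ is at least $2/(2+\eps)$. Fubini's theorem gives \eqref{eq.atoms}.

By \eqref{eq.atoms} and the Vitali--Besicovitch covering theorem, there are finitely many disjoint closed balls $\bar U(x_j,r_j)\subset O$, with arbitrarily small radii, such that $O'=\bigcup_jU(x_j,r_j/2)$ satisfies $\sigma(O')>1/2$. Put
\[
 h(x)=\frac1{k!}\sum_j\chi\Big(\frac{x-x_j}{r_j}\Big)\,\nabla^kF(x_j)\cdot(x-x_j)^{\otimes k}.
\]
Then $|\nabla^kh|\le C_1$ and $\|h\|_{C^m}\le C\max_jr_j$. On $U(x_j,r_j/2)$ we have $\nabla^k(F-h)=\nabla^kF-\nabla^kF(x_j)$, which has norm at most $1$ if the radii are small.
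\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.endpoint}]
Here $k=p$. If $d<p$, apply Theorem \ref{thm.fbm} with $\beta\in(dH,1)$. If $p$ is even and $d\ge p$, then Assumption \ref{ass.nondeg} holds with $a=\Gamma$ and $\mu(dt)=dt$, by \eqref{eq.basic} and \eqref{eq.tensor}. Since $\sigma$ is singular, Theorem \ref{thm.localtime} gives divergence. It remains to treat odd $p$ with $d\ge p$.

\emph{The case $d=p$.} For a finite sequence of increments $v_i=x_{i+1}-x_i$, put
\[
 Y(v)=\sup\Big\{\Big|\sum_ir_f(x_i,v_i)\Big|:\ f\in C^\infty(\R^d),\ \|\nabla^kf\|_\infty\le1\Big\}.
\]
This does not depend on $x_0$. It is homogeneous of degree $k$, and at most $\sum_i|v_i|^k$. We first show that $\E Y(\delta)\to0$ along any sequence of balanced partitions with $N\to\infty$.

Fix $\eps>0$ and let $\eta=\eps N^{-H}$. By \eqref{eq.taylor2}, $R_n(f_\eta)=\int\nabla^kf\cdot\Phi\,dx$, where
\[
 \Phi(x)=\frac1{m!}\int_0^1(1-\theta)^m\sum_i\psi_\eta(B(t_i)+\theta\delta_i-x)\,\delta_i^{\otimes k}\,d\theta .
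\]
With \eqref{eq.moll} and \eqref{eq.taylor1}, this gives
\[
 Y(\delta)\le\|\Phi\|_{L^1}+2\eta\sum_i|\delta_i|^m .
\]
The last term has expectation at most $C\eps$. Next, $|\hat\Phi(\xi)|=N^{-1}|\hat\psi(\eta\xi)||W_J(\xi)|$ with $J=\{0,\dots,N-1\}$. Plancherel's theorem, \eqref{eq.W} and the substitution $\xi=N^H\zeta$ give
\[
 \E\|\Phi\|_{L^2}^2\le C\int|\hat\psi(\eps\zeta)|^2\,(1+|\zeta|^{2-d})\,d\zeta<\infty,
\]
uniformly in $N$. The function $\Phi$ is supported within distance $\eta+\max_i|\delta_i|$ of the compact null set $B([0,1])$, so the volume of its support tends to zero almost surely. By the Cauchy--Schwarz inequality, $\|\Phi\|_{L^1}\to0$ in probability. Since $\eps$ is arbitrary and $Y(\delta)$ is bounded in $L^2(\PP)$, we get $\E Y(\delta)\to0$.

To obtain almost sure convergence, fix $K$. Group the intervals of $\pi_n$ into consecutive blocks $b$ of $K$ intervals, with fewer than $K$ left over. Write $\delta_b$ for the increments in the block $b$. By mollification,
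\[
 \sup_t\|R_n(\cdot,t)\|^*_{m,1}\le C\sum_bY(\delta_b)+CK\max_i|\delta_i|^k .
\]
Each block, rescaled to $[0,1]$, is a partition with $K$ intervals which is balanced with constant $c_0^2$. By self-similarity, stationarity of increments and the previous paragraph, $\E\sum_bY(\delta_b)\le\eps_K$, where $\eps_K\to0$ as $K\to\infty$.

If $\|\nabla^kf\|_\infty\le1$, the gradient of $r_f(x,v)$ in $(x,v)$ is at most $C|v|^m$. So $Y$ is locally Lipschitz on $(\R^d)^K$, with $|\nabla Y(v)|\le C_K|v|^m$. By \eqref{eq.poincare}, the variance of $\sum_bY(\delta_b)=N^{-1}\sum_bY(X_b)$ is at most $C_KN^{H-1}$. Borel--Cantelli now gives $\limsup_n\sup_t\|R_n(\cdot,t)\|^*_{m,1}\le C\eps_K$ almost surely. Let $K\to\infty$.

\emph{The case $d>p$.} By Lemma \ref{lem.smooth}, $R_n(f)\to0$ for every $f\in C_c^\infty$. Fix $\tau$ and a subsequence as in Lemma \ref{lem.good}. We construct $F_l\in C_c^\infty$ and open sets $O_l$ such that $\sigma(O_l)>1/2$ and $|\nabla^kF_l|\le1$ on $O_l$, starting from $F_1=0$ and $O_1=\R^d$.

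At stage $l$, choose an open set $O$ with compact closure in $O_l$ and $\sigma(O)>1/2$. By Fatou's lemma, the set of indices with $B(t_i)\in O$ has length more than $1/2$ for large $n$. For $n$ in the subsequence, the $\tau$-good indices among them form a set $\mathcal G$ of length at least $1/4$. Define $g$ by \eqref{eq.bump} with $\beta=1$, divided by a fixed constant so that $|\nabla^kg|\le1$. Since $\rho_N=N^{-H}$, \eqref{eq.bumpbounds} gives $|R_n(g)|\ge c$, with $c>0$ independent of $l$ and $n$.

Select $n=n_l\ge l$ so large that $g$ is negligible and supported in $O_l$, and $|R_{n_l}(F_l)|\le2^{-l}$. Apply Lemma \ref{lem.flatten} to $F_l+g$ on $O_l$, with $h$ negligible. Put $F_{l+1}=F_l+g-h$ and $O_{l+1}=O'$. Finally select $n_l'>n_l$ with $|R_{n_l'}(F_{l+1})|\le2^{-l}$.

The function $F_{l+1}-F_l$ is supported in $O_l$, and $|\nabla^kF_{l+1}|\le2+C_1$ on $O_l$. By induction this bound holds on all of $\R^d$. So $F_l$ converges in $C^m$ to some $F\in C^{m,1}$. By construction $\liminf_l|R_{n_l}(F)|\ge c$, whereas $R_{n_l'}(F)\to0$.
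\end{proof}

\begin{remark}
For $\beta=1$ and $p\ne m+1$, the results above leave one borderline case. If $p<m+1$, then $B$ is a $C^{m,1}$-integrator, and if $p>m^*$ it is not. Suppose that $m$ is even and $m+1<p\le m+2$. If $(p-m)dH<1$, Theorem \ref{thm.fbm} gives convergence. If $(p-m)dH>1$, then \eqref{eq.bumpbounds} and the Banach--Steinhaus theorem give divergence. We do not decide the case $(p-m)dH=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Ananova and R. Cont. A pathwise Ito formula for weakly differentiable functions. arXiv:2608.07365, 2026.

\bibitem{bertoin} J. Bertoin. Temps locaux et int\'egration stochastique pour les processus de Dirichlet. In \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247. Springer, 1987.

\bibitem{bourgain} J. Bourgain. On weak completeness of the dual of spaces of analytic and smooth functions. \emph{Bull. Soc. Math. Belg. S\'er. B} 35 (1983).

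\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001).

\bibitem{ciesielski} Z. Ciesielski. On the isomorphisms of the spaces $H_\alpha$ and $m$. \emph{Bull. Acad. Polon. Sci.} 8 (1960).

\bibitem{CD} R. Cont and P. Das. Quadratic variation and quadratic roughness. \emph{Bernoulli} 29 (2023).

\bibitem{CJ} R. Cont and R. Jin. Fractional It\^o calculus. arXiv:2111.13979, 2021.

\bibitem{CP} R. Cont and N. Perkowski. Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity. \emph{Trans. Amer. Math. Soc. Ser. B} 6 (2019).

\bibitem{DOS} M. Davis, J. Ob{\l}\'oj and P. Siorpaes. Pathwise stochastic calculus with local times. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).

\bibitem{DPR} G. De Philippis and F. Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} 184 (2016).

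\bibitem{FGGT} F. Flandoli, M. Gubinelli, M. Giaquinta and V. M. Tortorelli. Stochastic currents. \emph{Stochastic Process. Appl.} 115 (2005).

\bibitem{follmer} H. F\"ollmer. Calcul d'It\^o sans probabilit\'es. In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850. Springer, 1981.

\bibitem{FP} H. F\"ollmer and P. Protter. On It\^o's formula for multidimensional Brownian motion. \emph{Probab. Theory Related Fields} 116 (2000).

\bibitem{GNRV} M. Gradinaru, I. Nourdin, F. Russo and P. Vallois. $m$-order integrals and generalized It\^o's formula; the case of a fractional Brownian motion with any Hurst index. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005).

\bibitem{kalton} N. J. Kalton. Spaces of Lipschitz and H\"older functions and their applications. \emph{Collect. Math.} 55 (2004).

\bibitem{MP} T. Matsuda and N. Perkowski. An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. arXiv:2206.01686, 2022.

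\bibitem{PP} N. Perkowski and D. J. Pr\"omel. Local times for typical price paths and pathwise Tanaka formulas. \emph{Electron. J. Probab.} 20 (2015).

\bibitem{talagrand} M. Talagrand. Multiple points of trajectories of multiparameter fractional Brownian motion. \emph{Probab. Theory Related Fields} 112 (1998).

\bibitem{triebel} H. Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
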